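\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}_{2,5}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\begin{document}

\title{Forty-two real planes from $3\times 3$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An enumerative problem posed over the real numbers need not have real
solutions, and Fulton~\cite{Fulton} raised the question of how many it can
have. Sottile calls a problem \emph{fully real} when suitable real data make
all of its solutions real. In~\cite[Theorem 4 and Corollary 5]{So97} he proved
this for the $42$ planes meeting nine planes in $\PP^5$, and deduced it for the
$11010048$ planes meeting nine Veronese surfaces. His proof deforms an
intersection of four Schubert hypersurfaces into a union of eight Schubert
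varieties and then applies Pieri's formula.

Much more general theorems have followed. Sottile treated special Schubert
conditions on any Grassmannian~\cite{So99}, and Vakil treated all Schubert
conditions~\cite{Vakil}. By the Shapiro conjecture, proved by Mukhin, Tarasov,
and Varchenko~\cite{MTV} and again by Levinson and Purbhoo~\cite{LP}, one may
use any nine planes osculating a real rational normal curve at real points.

The simplest earlier proof known to us is Sottile's induction on the Bruhat
order (\cite{So00}, \cite[\S\S 2--4]{So03}). It uses Schubert's theorem that a
suitable hyperplane cuts a Schubert variety, without multiplicities, in a union
of smaller ones, together with a lemma on proper intersections. The planes are
then chosen one at a time, each by a limit argument that depends on the
preceding choices.

We give a proof in which the equations are solved directly. Most planes in
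$\PP^5$ are graphs of $3\times 3$ matrices. We place eight of the given planes
so that their conditions factor into linear equations, and the ninth so that its
condition is a characteristic equation. The solutions are then counted by
$$
42\ =\ 10\cdot 3\ +\ 12 .
$$
Twelve come from matrices of rank one and are always real. Thirty come from the
eigenvalues of ten invertible matrices, and they are real because all ten
matrices can be placed near $\diag(1,2,3)$. This requires no Schubert calculus,
no limits of cycles, and no induction. The same computation yields
transversality and the number $42$. Unlike the general theorems above, it is
particular to planes in $\PP^5$.

Two of the ingredients are old. The splitting of a pair of incidence conditions,
when the two given planes share a line, is classical and is used
in~\cite[\S 3]{So97}. So is the determination of a plane collineation by four
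pairs of corresponding points or lines, and its failure for two points and two
lines (see~\cite[\S 4.1]{HZ}). We prove what we need of both. Our contribution
is the arrangement of nine planes that combines them.

We describe this arrangement in \S 2. In \S 3 we prove both of Sottile's
statements, and in \S 4 we give an example with small integer coordinates.

\section{Planes as Graphs}

\subsection{Conventions}
We identify a linear subspace with its projectivization, and write
$\PP^5=\PP(\C^3\oplus\C^3)$. Let $\G$ be the Grassmannian of planes in $\PP^5$.
The planes $H$ meeting a plane $K$ form a hypersurface $\Omega(K)\subset\G$,
whose equation is the $6\times6$ determinant formed from bases of $H$ and $K$.

The planes missing $0\oplus\C^3$ are the graphs
$\Gamma(X)=\{(x,Xx)\mid x\in\C^3\}$ of $3\times 3$ matrices $X$, and they form
an affine chart of $\G$. In this chart the equation of $\Omega(A\oplus B)$,
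where $\dim A+\dim B=3$, is the determinant of the map $A\to\C^3/B$ induced by
$X$. For the diagonal $\Delta=\Gamma(1)$, the equation of $\Omega(\Delta)$ is
$\det(1-X)=0$.

\subsection{Nine planes}
A \emph{configuration} consists of two quadruples of flags in $\PP^2$,
$p_i\subset l_i$ and $p'_i\subset l'_i$ for $1\le i\le 4$, where a flag is a
point on a line. It determines nine planes in $\PP^5$:
\begin{equation}\label{eq:nine}
p_i\oplus l'_i,\qquad l_i\oplus p'_i\qquad(1\le i\le 4),
\qquad\text{and}\qquad\Delta .
\end{equation}
Fix $i$, and write $X=(x_{rs})$ using a basis of the source adapted to
$p_i\subset l_i$ and a basis of the target adapted to $p'_i\subset l'_i$. The
equations for $\Gamma(X)$ to meet $p_i\oplus l'_i$ and $l_i\oplus p'_i$ are
$x_{31}=0$ and $x_{21}x_{32}-x_{22}x_{31}=0$. They generate the ideal
\begin{equation}\label{eq:factor}
\langle\, x_{31},\ x_{21}x_{32}\,\rangle ,
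\end{equation}
and so they hold exactly when $Xp_i\subset p'_i$ or $Xl_i\subset l'_i$.
Therefore $\Gamma(X)$ meets the first eight planes if and only if $X$ lies in
one of the sixteen vector spaces
$$
L_I\ :=\ \{X\mid Xp_i\subset p'_i\text{ for }i\in I,\ \
Xl_j\subset l'_j\text{ for }j\notin I\},\qquad I\subset\{1,2,3,4\}.
$$

\subsection{General configurations}
For $i\neq j$, call the lines $p_ip_j$ and $p'_ip'_j$ \emph{joins}, and the
points $l_i\cap l_j$ and $l'_i\cap l'_j$ \emph{meets}. A general configuration
has these properties:
\begin{enumerate}
\item[(a)] Within each quadruple, no three points are collinear, no three lines
are concurrent, and no line contains the point of another flag.
\item[(b)] No meet lies on a join.
\item[(c)] For $\{i,j,r,s\}=\{1,2,3,4\}$, the ordered points
$p_i,\,p_j,\,p_ip_j\cap l_r,\,p_ip_j\cap l_s$ have a different cross-ratio from
their primed counterparts.
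\end{enumerate}
Indeed, once general points are chosen, turning the lines about them moves each
meet freely in the plane and varies each cross-ratio.

Here \emph{general} means lying in a suitable nonempty Zariski open set, which
we take to be stable under exchanging the two quadruples. Configurations form a
product of flag manifolds, so every nonempty classically open set of real
configurations contains general ones.

\section{Planes Meeting Nine Planes in $\PP^5$}

\begin{thm}[Sottile]\label{thm:planes}
For suitable real planes $K_1,\dots,K_9$ in $\PP^5$, the hypersurfaces
$\Omega(K_1),\dots,\Omega(K_9)$ intersect transversally in exactly $42$ points,
all of them real.
\end{thm}

\begin{cor}[Sottile]\label{cor:veronese}
For suitable real Veronese surfaces $S_1,\dots,S_9$ in $\PP^5$, exactly
$4^9\cdot42=11010048$ planes meet every $S_i$, and all of them are real.
\end{cor}

As in~\cite{So97}, we flatten $S_i$ towards $K_i$. We use a fourfold cover of
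$K_i$ in place of a degeneration into four planes.

\begin{proof}[Proof of Corollary~\ref{cor:veronese}]
Let $v(x:y:z)=(x^2:y^2:z^2:yz:xz:xy)$. For a list $g=(g_1,\dots,g_9)$ of
$6\times6$ matrices, set
$$
Z(g)\ :=\ \{(H,q_1,\dots,q_9)\in\G\times(\PP^2)^9\mid
g_iv(q_i)\in H\text{ for all }i\}.
$$
This is defined locally by $27$ equations on a compact complex manifold of
dimension $27$.

Let $H$ be one of the $42$ planes of Theorem~\ref{thm:planes}. The determinant
of $K_i\to\C^6/H$ has nonzero differential there, so this map has rank two and
$H\cap K_i$ is a point. Nearby, two of the three equations for a point
$k\in K_i$ to lie on the plane determine $k$, and the third then becomes an
equation for $\Omega(K_i)$.

Choose a real basis $a_i,b_i,c_i$ of $K_i$ in which all the points $H\cap K_i$
have positive coordinates, by enclosing them in a large triangle in an affine
chart. Define $g^0_i$ by $g_i^0v(x:y:z)=x^2a_i+y^2b_i+z^2c_i$. Under this map
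$\PP^2\to K_i$, each point $H\cap K_i$ has four preimages, all real and
unramified. Thus $Z(g^0)$ consists of $4^9\cdot42$ real nondegenerate solutions.
By compactness and the implicit function theorem, so does $Z(g)$ for real $g$
near $g^0$.

Take such a $g$ general, so that each $S_i=g_iv(\PP^2)$ is a real Veronese
surface. It remains to see that $Z(g)\to\G$ is injective. The planes through a
point of $S_i$ form a set of dimension at most $2+6=8$, and those through two
distinct points of $S_i$ form a set of dimension at most $4+3=7$. General
translates of subvarieties of a homogeneous space have no common point when
their codimensions sum to more than its dimension~\cite{Kleiman}. As $2+8>9$, no
plane meets one $S_i$ twice and also meets the other eight.
\end{proof}

\begin{lemma}\label{lem:lines}
\leavevmode
\begin{enumerate}
\item[(i)] If {\rm(a)} holds and $|I|\neq2$, then $L_I$ is spanned by an
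invertible matrix $X_I$, and $L_I$ varies continuously with the configuration.
\item[(ii)] If {\rm(a)--(c)} hold and $|I|=2$, then $L_I$ is spanned by a matrix
$X_I$ of rank one with a nonzero eigenvalue.
\item[(iii)] For a general configuration, the sixteen spaces $L_I$ are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:planes} using Lemma~\ref{lem:lines}]
Start with four real flags satisfying (a), and let the primed flags be their
images under $D=\diag(1,2,3)$. Then $D$ spans each of the ten spaces $L_I$ with
$|I|\ne2$. Pass to a nearby general real configuration. Every $X_I$ may be taken
real. By (i), the ten invertible ones may be taken near $D$, so each has three
distinct real eigenvalues. We find all planes $H$ meeting the nine
planes~\eqref{eq:nine}.

\smallskip
\emph{Planes missing $0\oplus\C^3$.}
By \S 2.2 these are the graphs $\Gamma(tX_I)$ with $\det(1-tX_I)=0$, that is,
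with $1/t$ an eigenvalue of $X_I$. The invertible $X_I$ give $10\cdot3$
solutions and those of rank one give $6$. All are real, and by (iii) they are
distinct.

Each solution $tX_I$ lies in only one of the sixteen spaces. So for every $i$,
only one of the factors $x_{21},x_{32}$ in~\eqref{eq:factor} vanishes there.
Hence the first eight equations locally generate the ideal of the line $L_I$, on
which the ninth has a simple zero. The intersection is therefore transverse.

\smallskip
\emph{Planes missing $\C^3\oplus0$.}
Exchange the two summands and the two quadruples, and argue in the same way. The
graphs of invertible matrices have been counted already. The matrices of rank
one give $6$ further solutions, again real and transverse.

\smallskip
\emph{Planes meeting both summands.}
We show that there are no such solutions. Suppose $H$ is one, with basis
$(c,0)$, $(0,c')$, $(x,x')$. By symmetry we may assume that $c$ and $x$ are
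independent, so that they span a line $m\subset\PP^2$. The determinant for $H$
and $p_i\oplus l'_i$ is block triangular, and equals
$\pm\det(c,x,p_i)\det(c',l'_i)$. So for each $i$, either $p_i$ lies on $m$ or
$c'$ lies on $l'_i$. By (a), each alternative occurs at most twice, and hence
exactly twice. Thus $m$ is a join and $c'$ is a meet.

If $c'$ and $x'$ are independent, the symmetric argument shows that $c$ is a
meet, and $c$ lies on $m$. If they are dependent, then
$H=m\oplus\langle c'\rangle$, and $c'$ lies on $m$ because $H$ meets $\Delta$.
Either case contradicts (b).

\smallskip
This leaves exactly $30+6+6=42$ solutions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lines}]
(i) Suppose $|I|\ge3$, say $1,2,3\in I$. In bases given by $p_1,p_2,p_3$ and
$p'_1,p'_2,p'_3$, the first three conditions say that $X$ is diagonal. The
fourth says that $X$ sends $p_4$ into $p'_4$, or that its transpose sends the
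equation of $l'_4$ to a multiple of the equation of $l_4$. By (a), none of these
points and equations has a zero coordinate. So $L_I$ is spanned by a diagonal
matrix whose entries are ratios of these coordinates. The case $|I|\le1$ follows
by transposing $X$, which exchanges points with lines.

(ii) Say $I=\{1,2\}$, and let $m=p_1p_2$. Any $X\in L_I$ maps $m$ into
$p'_1p'_2$, and maps the points $p_1,\,p_2,\,m\cap l_3,\,m\cap l_4$ into their
primed counterparts. Each of these quadruples consists of distinct points, by
(a) and (b). The restriction $X|_m$ cannot have rank two, by (c). It cannot have
rank one, as three of the four points would then have the same nonzero image. So
$Xm=0$. Since $m+l_3=m+l_4=\C^3$, the image of $X$ lies in $l'_3\cap l'_4$.
Conversely, a matrix with kernel $m$ and image $l'_3\cap l'_4$ belongs to $L_I$.
Its image is not in its kernel, by (b), so it has a nonzero eigenvalue.

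(iii) The six matrices of rank one have different kernels. Suppose that
$L_I=L_J$, where $X_I$ is invertible and $i\in I\setminus J$. Then
$X_Il_i=l'_i$. But $L_I$ does not depend on $l'_i$, so this fails for a general
line $l'_i$ through $p'_i$.
\end{proof}

The proof also counts the real solutions for any general real configuration.
Their number is $12$ plus the total number of real eigenvalues of the ten
invertible matrices $X_I$.

\section{An Explicit Configuration}

The proofs are now complete, but the construction can also be carried out by
hand. Take
\begin{align*}
p_4&=(1:1:1), & l_4&:\ x-3y+2z=0,\\
p'_4&=(1:2:4), & l'_4&:\ 8x-6y+z=0,
\end{align*}
and for $i=1,2,3$ obtain the $i$th flags from these by changing the sign of the
$i$th coordinate. Property (a) is immediate. The joins are
$$
y=\pm x,\quad z=\pm x,\quad z=\pm y,\quad
y=\pm2x,\quad z=\pm4x,\quad z=\pm2y,
$$
and the meets are
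\begin{gather*}
(3:\pm1:0),\quad(2:0:\pm1),\quad(0:2:\pm3),\\
(3:\pm4:0),\quad(1:0:\pm8),\quad(0:1:\pm6),
\end{gather*}
so (b) holds. Up to simultaneous inversion, the pairs of cross-ratios in (c) are
$(9,\frac94)$, $(4,\frac14)$, and $(\frac49,\frac19)$.

The ten invertible matrices are $X_{1234}=\diag(1,2,4)$,
$X_\emptyset=\diag(1,4,16)$, and the four conjugates under sign changes of each
of
$$
X_{123}=\begin{pmatrix}6&3&1\\4&10&-2\\-8&-12&12\end{pmatrix},
\qquad
X_{4}=\begin{pmatrix}3&3&2\\4&20&-8\\-16&-48&96\end{pmatrix}.
$$
No two are proportional. The eigenvalues of $X_{123}$ are $4,8,16$, and those of
$X_4$ are $16$ and $\frac12(103\pm3\sqrt{1065})$. These are all the properties
of the configuration used in the proof of Theorem~\ref{thm:planes}. Hence
exactly $42$ planes meet the nine planes~\eqref{eq:nine}. Of these, $34$ are
defined over $\mathbb{Q}$ and the other $8$ over $\mathbb{Q}(\sqrt{1065})$.

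\begin{thebibliography}{99}

\bibitem{Fulton}
W.~Fulton, \emph{Introduction to intersection theory in algebraic geometry},
CBMS Regional Conf. Ser. in Math. 54, Amer. Math. Soc., 1984.

\bibitem{HZ}
R.~Hartley and A.~Zisserman, \emph{Multiple view geometry in computer vision},
2nd ed., Cambridge Univ. Press, 2004.

\bibitem{Kleiman}
S.~Kleiman, \emph{The transversality of a general translate},
Compositio Math. \textbf{28} (1974), 287--297.

\bibitem{LP}
J.~Levinson and K.~Purbhoo, \emph{A topological proof of the Shapiro--Shapiro
conjecture}, Invent. Math. \textbf{226} (2021), 521--578.

\bibitem{MTV}
E.~Mukhin, V.~Tarasov, and A.~Varchenko, \emph{The B. and M. Shapiro conjecture
in real algebraic geometry and the Bethe ansatz},
Ann. of Math. (2) \textbf{170} (2009), 863--881.

\bibitem{So97}
F.~Sottile, \emph{Enumerative geometry for real varieties}, Algebraic Geometry,
Santa Cruz 1995, Proc. Sympos. Pure Math. 62, Part 1, Amer. Math. Soc., 1997,
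435--447. Numbering as in arXiv:alg-geom/9609007.

\bibitem{So99}
F.~Sottile, \emph{The special Schubert calculus is real},
Electron. Res. Announc. Amer. Math. Soc. \textbf{5} (1999), 35--39.

\bibitem{So00}
F.~Sottile, \emph{Real rational curves in Grassmannians},
J. Amer. Math. Soc. \textbf{13} (2000), 333--341.

\bibitem{So03}
F.~Sottile, \emph{Elementary transversality in the Schubert calculus in any
characteristic}, Michigan Math. J. \textbf{51} (2003), 651--666.

\bibitem{Vakil}
R.~Vakil, \emph{Schubert induction},
Ann. of Math. (2) \textbf{164} (2006), 489--512.

\end{thebibliography}

\end{document}
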